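\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{MainThm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\V}{\mathbf{V}}

\title[The volume formula for quotients of $\SO_0(n,1)$]{A short proof of the volume formula for quotients of $\SO_0(n,1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tholozan computed the volume of the quotient of $\SO_0(n,1)$ by a lattice acting properly discontinuously through a pair of representations. His proof fibres the quotient by means of a contracting equivariant map, whose existence is a deep theorem of Gu\'eritaud and Kassel.

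We give a short self-contained proof, valid in every dimension and in the presence of cusps, which needs neither the contraction nor the fibration. We take an ordinary equivariant map $f$, count the fixed points of $g\circ f$ with signs, and integrate over $g$.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{Volume of quotients of $\SO_0(n,1)$}

Let $G=\SO_0(n,1)$, $n\geq 2$, be the group of direct isometries of $\Hy^n$. A discrete subgroup $\Gamma$, with inclusion $j$, and a representation $\rho:\Gamma\to G$ define an action on $G$:
\[\gamma * g=\gamma\, g\,\rho(\gamma)^{-1}~.\]
This action preserves the Haar measure. When it is properly discontinuous, the quotient $j\times\rho(\Gamma)\backslash G$ therefore has a volume. For $n=2$ these quotients account, up to finite covers, for all closed anti-de Sitter $3$-manifolds \cite{Klingler,KR}.

Tholozan \cite{Th1} expressed this volume in terms of the volumes of the two representations. His starting point is a theorem of Gu\'eritaud and Kassel \cite{GK}, which turns properness into the existence of a \emph{contracting} equivariant map of $\Hy^n$, that is, a $\lambda$-Lipschitz one with $\lambda<1$. That theorem rests on an equivariant Kirszbraun--Valentine theory and on the construction of maximally stretched laminations. We show that the volume formula requires none of this.

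\subsection*{Statement of the results}

A map $f:\Hy^n\to\Hy^n$ is \emph{equivariant} if $f\circ\gamma=\rho(\gamma)\circ f$ for all $\gamma\in\Gamma$. We write $\V_n$ for the volume of $\SO(n)$ and $\Vol(\rho)$ for the volume of the representation $\rho$ (see Section~\ref{s:conventions}). The following is the main theorem of \cite{Th1}.

\begin{MainThm}\label{t:main}
Let $\Gamma$ be a lattice in $G$ and $\rho:\Gamma\to G$ a representation such that $j\times\rho(\Gamma)$ acts properly discontinuously on $G$. If $n=2$, assume that $\rho$ sends no parabolic element to a hyperbolic one. Then
\[\Vol\big(j\times\rho(\Gamma)\backslash G\big)=\V_n\big(\Vol(j)+(-1)^n\Vol(\rho)\big)~.\]
\end{MainThm}

The proviso for $n=2$ is tacit in \cite{Th1}, and nothing is lost by making it. When it fails, the maps used there to define $\Vol(\rho)$ do not exist, and the quotient has infinite volume (Section~\ref{s:excluded}). For a closed surface group it is empty, and the formula reads $4\pi^2(\mathrm{eu}(j)+\mathrm{eu}(\rho))$, where $\mathrm{eu}$ is the Euler class.

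The same argument gives the more precise version stated in \cite[\S1.2]{Th1} for geometrically finite groups.

\begin{MainThm}\label{t:contracting}
Let $\Gamma$ be a finitely generated discrete subgroup of $G$, $\rho:\Gamma\to G$ a representation and $f$ a contracting equivariant map. Then $j\times\rho(\Gamma)$ acts properly discontinuously on $G$, and
\begin{equation}\label{eq:formula}
\Vol\big(j\times\rho(\Gamma)\backslash G\big)=\V_n\int_{\Gamma\backslash\Hy^n}\big(\vol^{\Hy^n}+(-1)^nf^*\vol^{\Hy^n}\big)~,
\end{equation}
both sides being possibly infinite.
\end{MainThm}

Here is the idea. Let $D\subset\Hy^n$ be a fundamental domain for $\Gamma$, and let $N_D(g)$ count with signs the fixed points of $g\circ f$ in $D$. A change of variables shows that $\int_G N_D$ is the right-hand side of \eqref{eq:formula}, whether or not $f$ contracts. This integral is also the left-hand side, provided that the signed number of \emph{all} fixed points of $g\circ f$ is $1$. For that, it is enough that $f$ moves distant points much closer to the origin, and this follows directly from properness.

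\subsection*{Other approaches to Theorem \ref{t:main}}

For closed anti-de Sitter $3$-manifolds, the formula has also been derived from Higgs bundles by Alessandrini and Li \cite{AL}, and from Chern--Simons theory by Labourie \cite{Labourie}. Tholozan \cite{Th2} recovered the cocompact case in all dimensions from a general study of compact Clifford--Klein forms, which uses the Leray--Serre spectral sequence, Thom's realization theorem and the compact dual. To our knowledge, only the original proof covers lattices with cusps in all dimensions.

Our argument is closest to \cite{Th1} and \cite{Th2}, and it borrows the following.
\begin{itemize}
\item The sets $\{g \mid g\cdot f(x)=x\}$ are the fibres of the fibration of \cite{GK}.
\item The determinant in Proposition~\ref{p:count} and its average over $\SO(n)$ are those of \cite{Th1}, where they come from differentiating that fibration implicitly. We reprove both from an explicit parametrization. The result is a signed kinematic formula, in the spirit of \cite{Howard}.
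\item The principle that a homological substitute for the fibration is enough comes from \cite{Th2}.
\item Lemma~\ref{l:proper} is the easy half of the Benoist--Kobayashi criterion \cite{Benoist,Kobayashi}, and Proposition~\ref{p:drift} is a version for maps of a theorem of Kassel \cite{Kassel}. Maps that are constant on cusps appear in \cite[\S3.1]{Th1}.
\end{itemize}
What we add is the degree argument of Lemma~\ref{l:degree}, together with the elementary Section~\ref{s:map} that makes it applicable. These replace the Gu\'eritaud--Kassel theorem and the fibration. They also remove the need to smooth a contracting map, and to compare its integral with $\Vol(\rho)$ by estimates in the cusps. The outside facts used in the two proofs are Selberg's lemma, the structure of cusps, the area formula and basic degree theory.

\subsection*{Organization of the paper}

Section~\ref{s:conventions} fixes conventions. Section~\ref{s:map} constructs the map $f$ for Theorem~\ref{t:main}, and Section~\ref{s:volume} proves both theorems. Section~\ref{s:excluded}, which the proofs do not use, discusses the proviso for $n=2$.

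\section{Conventions}\label{s:conventions}

\subsection{Distances and volume forms}

Fix $o\in\Hy^n$, with stabilizer $K=\SO(n)$. Put $|x|=d(o,x)$ for $x\in\Hy^n$, and $|g|=|g\cdot o|$ for $g\in G$. The sets $\{g \mid |g|\leq R\}$ are compact.

The form $\frac12\Tr(AB)$ splits the Lie algebra of $G$ orthogonally as $\mathfrak p\oplus\mathfrak k$. The space $\mathfrak p$ is isometric to $T_o\Hy^n=\R^n$, and $K$ acts on it by the standard representation. As in \cite{Th1}, we give $G$ and $K$ the bi-invariant volume forms defined by this form. Thus $\V_n$ is the volume of $K$, and at the identity the volume form of $G$ is the product of those of $\R^n$ and $\mathfrak k$.

\subsection{Lattices and their representations}

We refer to \cite{Ratcliffe} for the facts on discrete groups recalled here. Lattices are finitely generated, so in both theorems $\Gamma$ has a torsion-free subgroup of finite index, by Selberg's lemma. Since $G$ has trivial centre, $\Gamma$ acts faithfully on $G$, and passing to this subgroup multiplies both sides of each formula by the index. \emph{From now on $\Gamma$ is torsion-free.}

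A lattice $\Gamma$ preserves a family of open horoballs with disjoint closures, one at each parabolic fixed point, and acts cocompactly on their complement $X_0$. We may assume that $o\in X_0$. The stabilizer of each horoball has a finite index subgroup isomorphic to $\Z^{n-1}$ which acts on the horosphere by translations. If $\Gamma$ is cocompact, the family is empty.

The volume of $\rho$ is
\[\Vol(\rho)=\int_{\Gamma\backslash\Hy^n}f^*\vol^{\Hy^n}~,\]
where $f$ is a piecewise smooth equivariant map with suitable behaviour in the cusps. In \cite[\S3.1]{Th1}, which follows \cite{KK}, $f$ is asked to extend continuously to the parabolic fixed points, or else to be Lipschitz. Our map will be smooth and constant on each horoball, so it meets both requirements. Finally, $\Vol(j)$ is the volume of $\Gamma\backslash\Hy^n$.

\section{Proper actions and equivariant maps}\label{s:map}

In this section $\Gamma$ and $\rho$ are as in Theorem~\ref{t:main}. We prove:

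\begin{prop}\label{p:drift}
There is a smooth Lipschitz equivariant map $f$, constant on a horoball at each parabolic fixed point, such that
\[|x|-|f(x)|\longrightarrow+\infty\qquad\text{as } |x|\to\infty~.\]
\end{prop}

Properness enters through the following lemma. Set $\delta(\gamma)=|\gamma|-|\rho(\gamma)|$.

\begin{lem}\label{l:proper}
For every $R$, only finitely many $\gamma\in\Gamma$ satisfy $|\delta(\gamma)|\leq R$.
\end{lem}

\begin{proof}
Choose $k\in K$ so that $\gamma^{-1}\cdot o$ and $k\rho(\gamma)^{-1}\cdot o$ lie on a common ray from $o$. The distance between these points is both $|\delta(\gamma)|$ and $|\gamma*k|$. So if $|\delta(\gamma)|\leq R$, then $\gamma*K$ meets the compact set $\{|g|\leq R\}$.
\end{proof}

\begin{lem}\label{l:cusp}
If $P\subset\Gamma$ is the stabilizer of one of the horoballs, then $\rho(P)$ fixes a point of $\Hy^n$.
\end{lem}

\begin{proof}
In the half-space model, two points at height $1$ and at Euclidean distance $r$ are at distance $2\operatorname{arcsinh}(r/2)=2\log r+O(1)$ as $r\to\infty$. In particular $|g^m|=2\log m+O(1)$ for every parabolic $g$.

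Let $T\simeq\Z^{n-1}$ be the group of translations in $P$, and let $a\in T$ be nontrivial. If $\rho(a)$ were parabolic, $\delta(a^m)$ would be bounded, contradicting Lemma~\ref{l:proper}.

Suppose that $\rho(a)$ is hyperbolic. Then $n\geq3$, so there is $b\in T$ independent of $a$. The abelian group $\rho(T)$ acts on the axis of $\rho(a)$ by translations, through a homomorphism $\ell:T\to\R$ with $\ell(a)\neq0$, and $|\rho(c)|=|\ell(c)|+O(1)$ for $c\in T$. Choose integers $p_m$ such that $c_m=a^{p_m}b^m$ satisfies $\ell(c_m)=2\log m+O(1)$. Then $p_m=O(m)$, so $c_m$ is a translation of length comparable to $m$, and $|c_m|=2\log m+O(1)$. Thus $\delta(c_m)$ is bounded, which again contradicts Lemma~\ref{l:proper}.

Hence $\rho(T)$ is generated by finitely many commuting elliptic elements, and is relatively compact. So is $\rho(P)$, which therefore fixes a point.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:drift}]
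By Lemma~\ref{l:cusp}, we can define $f$ equivariantly on the horoballs so that it is constant on each. Equivariant maps are sections of a bundle over $\Gamma\backslash\Hy^n$ with contractible fibre. So, after shrinking the horoballs slightly, $f$ extends to a smooth equivariant map on $\Hy^n$. It is $L$-Lipschitz for some $L$, because $\Gamma\backslash X_0$ is compact. Put $\Delta(x)=|x|-|f(x)|$.

We claim that $|\Delta(x)|\to\infty$. Write $X_0=\Gamma\cdot C$ with $C$ compact. For $x\in\gamma\cdot C$ we have $\Delta(x)=\delta(\gamma)+O(1)$, so the claim holds on $X_0$ by Lemma~\ref{l:proper}. Now let $x$ lie in a horoball $B$. The sphere about $o$ through $x$ is connected, and it is not contained in $B$, since $B$ is convex and misses $o$. It therefore meets $\partial B\subset X_0$ at a point $x'$. We have $|x'|=|x|$ and $\Delta(x')=\Delta(x)$, and the claim follows.

The complement of a ball in $\Hy^n$ is connected, so $\Delta$ tends either to $+\infty$ or to $-\infty$. If there is a horoball, then $\Delta\to+\infty$ along it, and we are done.

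Suppose finally that $\Gamma$ is cocompact and $\Delta\to-\infty$. Then $|\rho(\gamma)|\to\infty$, so $\rho$ is discrete and faithful, and $f$ induces a homotopy equivalence from $\Gamma\backslash\Hy^n$ to $\rho(\Gamma)\backslash\Hy^n$. This map is onto, because $H_n(\Gamma\backslash\Hy^n)\neq0$ while a non-compact connected $n$-manifold has $H_n=0$. Hence $f$ is onto. Given $c>0$, the ball $B_R$ about $o$ is then contained in $f(B_{R-c})$ for all large $R$, so $\Vol(B_R)\leq L^n\Vol(B_{R-c})$. Letting $R\to\infty$ gives $e^{(n-1)c}\leq L^n$ for every $c$, which is absurd.
\end{proof}

\section{Computation of the volume}\label{s:volume}

\subsection{Counting fixed points on average}

Let $f:\Hy^n\to\Hy^n$ be any Lipschitz map. For a Borel set $D\subset\Hy^n$ and $g\in G$, put
\[N_D(g)=\sum_{x\in D,\ g\cdot f(x)=x}\sign\det\big(\Id-d_x(g\circ f)\big)~.\]

\begin{prop}\label{p:count}
If $D$ has finite volume, or if $f$ is contracting, then $N_D$ is defined almost everywhere and
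\[\int_G N_D(g)\,dg=\V_n\int_D\big(\vol^{\Hy^n}+(-1)^nf^*\vol^{\Hy^n}\big)~.\]
In the first case $N_D$ is integrable, and in the second it is nonnegative.
\end{prop}

\begin{proof}
Fix a smooth map $s:\Hy^n\to G$ with $s(x)\cdot o=x$, and define
\[\Phi_f:\Hy^n\times K\to G~,\qquad \Phi_f(x,k)=s(x)\,k\,s(f(x))^{-1}~.\]
For fixed $x$, this parametrizes the isometries sending $f(x)$ to $x$. So the preimages of $g$ correspond bijectively to the fixed points of $g\circ f$.

Identify each $T_x\Hy^n$ with $\R^n$ by means of $s(x)$, and let $A_x$ be the matrix of $d_xf$, which exists almost everywhere. For $g=\Phi_f(x,k)$, the matrix of $d_x(g\circ f)$ is $kA_x$. Write $a=s(x)$ and $b=s(f(x))$. Differentiate $g=akb^{-1}$ in a direction $(v,\dot k)$, and translate back to the identity:
\[a^{-1}\,\dot g\,b\,k^{-1}=a^{-1}\dot a-k\,(b^{-1}\dot b)\,k^{-1}+\dot k\,k^{-1}~.\]
The $\mathfrak p$-components of $a^{-1}\dot a$ and $b^{-1}\dot b$ are $v$ and $A_xv$, while $\dot kk^{-1}\in\mathfrak k$. Hence $d\Phi_f$ is block triangular, with diagonal blocks $\Id-kA_x$ and $\Id$. The Jacobian of $\Phi_f$ is thus
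\[J(x,k)=\det(\Id-kA_x)=\det\big(\Id-d_x(g\circ f)\big)~.\]
It is bounded, and it is positive if $f$ is contracting.

The area formula \cite[3.2.5]{Federer} says that for a locally Lipschitz map $\Phi$ with Jacobian $J$, one has $\int u\,|J|=\int\sum_{\Phi^{-1}(g)}u\;dg$ whenever $u\,|J|$ is nonnegative or integrable. With $u=\mathbf 1_{D\times K}\sign J$, it gives the last assertion of the proposition, together with
\[\int_G N_D(g)\,dg=\int_D\int_K\det(\Id-kA_x)\,dk\,dx~.\]

Now $\det(\Id-kA)=\sum_{p=0}^n(-1)^p\Tr(\Lambda^pk\,\Lambda^pA)$. For $0<p<n$, each standard basis vector of $\Lambda^p\R^n$ is sent to its opposite by some diagonal matrix of $K$, so $\int_K\Lambda^pk\,dk=0$. Only $p=0$ and $p=n$ contribute, and the inner integral equals $\V_n(1+(-1)^n\det A_x)$.
\end{proof}

\subsection{The total number of fixed points}

\begin{lem}\label{l:degree}
If $f$ is contracting, or if $f$ is smooth and $|x|-|f(x)|\to+\infty$, then $N_{\Hy^n}(g)=1$ for almost every $g$.
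\end{lem}

\begin{proof}
In the first case $g\circ f$ has exactly one fixed point. For almost every $g$ it is a point of differentiability of $f$, since $\Phi_f$ preserves null sets, and its sign is $+1$.

In the second case, for $t\in[0,1]$ let $f_t(x)$ be the point of the segment $[o,f(x)]$ at distance $t|f(x)|$ from $o$. The isometry $\Phi_{f_t}(x,k)$ sends $f_t(x)$ to $x$, so
\[|\Phi_{f_t}(x,k)|\geq|x|-|f_t(x)|\geq|x|-|f(x)|~.\]
Hence $(\Phi_{f_t})$ is a proper homotopy between $\Phi_f$ and the diffeomorphism $(x,k)\mapsto s(x)\,k\,s(o)^{-1}$, whose Jacobian is $1$. So $\Phi_f$ is proper of degree $1$. At a regular value $g$, this degree is $N_{\Hy^n}(g)$, and almost every $g$ is regular by Sard's theorem.
\end{proof}

\subsection{Proof of Theorems \ref{t:main} and \ref{t:contracting}}

For Theorem~\ref{t:main}, take the map $f$ of Proposition~\ref{p:drift}. By the definition of $\Vol(\rho)$, we must prove \eqref{eq:formula}. For Theorem~\ref{t:contracting}, take the given map $f$. In that case $|\rho(\gamma)|\leq\lambda|\gamma|+O(1)$ with $\lambda<1$, and the action is proper because
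\begin{equation}\label{eq:proper}
|\gamma*g|\geq\big|\,|\gamma|-|\rho(\gamma)|\,\big|-|g|~,
\end{equation}
as observed by Salein \cite{Salein}. In both cases the action is free, since $\Gamma$ is torsion-free.

Let $D\subset\Hy^n$ be a Borel set meeting each $\Gamma$-orbit exactly once. Equivariance gives $(\gamma*g)\circ f=\gamma\circ(g\circ f)\circ\gamma^{-1}$, so $N_D(\gamma*g)=N_{\gamma^{-1}D}(g)$. By Lemma~\ref{l:degree},
\[\sum_{\gamma\in\Gamma}N_D(\gamma*g)=N_{\Hy^n}(g)=1\qquad\text{for almost every } g~.\]
Integrate this identity over the quotient. Since $N_D$ is integrable or nonnegative, we may unfold the sum, and we obtain
\[\Vol\big(j\times\rho(\Gamma)\backslash G\big)=\int_G N_D(g)\,dg~.\]
Proposition~\ref{p:count} now gives \eqref{eq:formula}. \qed

\section{What happens when a cusp is sent to a hyperbolic element?}\label{s:excluded}

Let $n=2$, let $\Gamma$ be a torsion-free lattice, and suppose that $\gamma\in\Gamma$ is parabolic while $\rho(\gamma)$ is hyperbolic. No equivariant map is then Lipschitz, since $\gamma$ has translation length $0$ and $\rho(\gamma)$ does not. Nor does one extend continuously to the fixed point of $\gamma$, because the image of every horoball there accumulates at both fixed points of $\rho(\gamma)$.

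The action can nevertheless be proper. Take $\Gamma$ free on two generators, and send them to translations of the same large length along perpendicular axes through $o$. Then $|\rho(\gamma')|-|\gamma'|$ grows linearly with the word length of $\gamma'\in\Gamma$, and \eqref{eq:proper} applies. No finite value of $\Vol(\rho)$ can make the formula hold in this situation:

\begin{prop}
If such a pair $(j,\rho)$ acts properly discontinuously on $G$, then the quotient has infinite volume.
\end{prop}

\begin{proof}
Here, and only here, we use the theorems of Kassel \cite{Kassel} and Gu\'eritaud--Kassel \cite[Theorem 1.8]{GK}. For $n=2$ and $\Gamma$ finitely generated and torsion-free, they say that properness implies the following, possibly after exchanging $j$ and $\rho$: the first representation is discrete and faithful, and there is a contracting map equivariant from the first to the second.

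No $(j,\rho)$-equivariant map is Lipschitz. So $\rho$ is discrete and faithful, and there is a $\lambda$-Lipschitz $(\rho,j)$-equivariant map with $\lambda<1$. The critical exponent of $\rho(\Gamma)$ is then at most $\lambda$, so $\rho(\Gamma)$ is not a lattice. The map $g\mapsto g^{-1}$ preserves the Haar measure and exchanges the two representations. By Theorem~\ref{t:contracting}, the volume is therefore at least $\V_2(1-\lambda^2)\Vol(\rho(\Gamma)\backslash\Hy^2)=\infty$.
\end{proof}

\end{document}
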